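\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gA}{\mathfrak A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Converging expansions via the maximum principle]
{Converging expansions in a perforated sector\\ via the maximum principle}
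\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costabel, Dalla Riva, Dauge and Musolino proved that the solution of the
Dirichlet problem in a plane corner domain, perforated near its vertex by
Lipschitz holes of size $\eps$, has a convergent two-scale expansion when the
right hand side is analytic at the vertex. Their proof inverts a family of
boundary integral operators on a transformed domain. We give a short direct
proof. The terms are defined by the usual recursion of multiscale asymptotics,
and the maximum principle shows that they grow at most geometrically. Their
Sobolev norms are then estimated by translations. We recover the global, outer
and inner expansions for every opening and in all the original norms, with a
wider range of exponents when the holes touch the vertex.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When holes of size $\eps$ shrink to the vertex of a corner domain, the solution
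of the Dirichlet problem varies both on the scale of the domain and on the scale
of the holes. Matched asymptotics \cite{Il} and compound expansions
\cite[Ch.~2]{MNP}, which are compared for corner perturbations in \cite{DTV},
approximate it to any order in $\eps$. They estimate one remainder at a time and
leave open whether the resulting series converge.

For holes shrinking to an interior point, Lanza de Cristoforis \cite{La}
obtained convergence by means of layer potentials; Feppon and Ammari \cite{FA}
relate such representations to compound expansions. The corner case was settled
by Costabel, Dalla Riva, Dauge and Musolino
\cite[Theorems 4.5--4.7]{CDDM17}. For a right hand side that is analytic at the
vertex, they obtain global, outer and inner expansions that converge uniformly
and in fractional Sobolev norms, once certain nearly equal powers of $\eps$ are
paired. Their proof opens the corner conformally, reflects the domain, and shows
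that the result is still Lipschitz. It then uses the Fredholm theory of the
double layer operator on Lipschitz curves, adds unknowns to compensate for a
cokernel, and inverts an analytic family of operators. In \cite{CDDM24} the same
authors avoid layer potentials, in any dimension and for very rough domains, by
inverting a $2\times2$ operator matrix as a generalized power series. That
result concerns the $H^1$ norm and right hand sides that vanish near the vertex.

In this paper we prove the three theorems of \cite{CDDM17} by estimating the
terms of the expansion directly. We stay on the given domains and need neither
integral equations nor the inversion of an operator family. No result of
\cite{CDDM17} or \cite{CDDM24} is used.

\subsection{Geometric setting}
We identify $t\in\R^2$ with $\zeta=t_1+it_2=\rho e^{i\vartheta}$ and write
$\sB(r)=\{\rho<r\}$. Fix $\omega\in(0,2\pi)$ and set
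\[
 S=\{\rho>0,\ 0<\vartheta<\omega\},\qquad \kappa=\pi/\omega>\tfrac12 .
\]
Powers and logarithms of $\zeta$ are taken with $\vartheta\in[0,\omega]$. Of the
geometric hypotheses of \cite{CDDM17} we need only the following, for some
$\rho_0,\rho_0'>0$:
\begin{enumerate}
\item $A\subset S$ is a bounded Lipschitz domain and
$A\cap\sB(\rho_0)=S\cap\sB(\rho_0)$;
\item the hole pattern $P\subset S\cap\sB(\rho_0')$ is open, and
$D=S\setminus\overline P$ has a Lipschitz boundary.
\end{enumerate}
The origin may belong to $\partial P$. For $0<\eps<\eps_0=\rho_0/\rho_0'$ the
perforated domain is
\[
 A_\eps=A\setminus\eps\overline P=A\cap\eps D .
\]
It coincides locally with $A$ or with $\eps D$, so it is Lipschitz. Its boundary
is contained in $\partial S\cup\Gamma_A\cup\eps\Gamma_D$, where
\[
 \Gamma_A=\partial A\cap S\subset\{\rho\ge\rho_0\},\qquad
 \Gamma_D=\partial D\cap S\subset\partial P\subset\{\rho\le\rho_0'\}.
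\]

\subsection{Dirichlet problems and function spaces}
Let $f\in L^2(A)$ be real valued and analytic at the vertex:
\begin{equation}\label{eq:f}
 f(t)=\sum_{\alpha\in\N^2}f_\alpha t^\alpha
 \quad\text{in }A\cap\sB(1/M_f),\qquad |f_\alpha|\le CM_f^{|\alpha|}.
\end{equation}
We denote by $u_\eps\in H^1_0(A_\eps)$ and $u_0\in H^1_0(A)$ the solutions of
$\Delta u=f$ in $A_\eps$ and in $A$.

For an open set $G\subset S$ and $m=1,2$, the space $K^m_{\beta_0\beta_1}(G)$
has the norm
\[
 \Big(\sum_{|\alpha|\le m}
 \|\rho^{\beta+|\alpha|}\partial^\alpha y\|_{L^2(G)}^2\Big)^{1/2},
 \qquad \beta=\beta_0\ \text{for }\rho\le1,\quad
 \beta=\beta_1\ \text{for }\rho>1 .
\]
We define $K^{1+\tau}_{\beta_0\beta_1}
=[K^1_{\beta_0\beta_1},K^2_{\beta_0\beta_1}]_\tau$ by interpolation, and omit
$\beta_1$ if $G$ is bounded. The norm defined with three cutoff functions in
\cite{CDDM17} is bounded by a multiple of this one, as one sees by interpolating
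the three multiplication operators.

Besides the maximum principle and basic properties of Sobolev spaces, we use two
textbook facts about a bounded open set $G\subset\R^2$.
\begin{itemize}
\item[(F1)] If every point of $\partial G$ is the end point of a simple arc
lying otherwise outside $\overline G$, then every continuous function on
$\partial G$ extends to a function that is continuous on $\overline G$ and
harmonic in $G$ \cite[\S2.8]{GT}.
\item[(F2)] If $G$ is Lipschitz, $y\in H^1_0(G)$ and $\Delta y\in L^2(G)$, then
$y$ is continuous on $\overline G$ and zero on $\partial G$
\cite[Theorem 8.29]{GT}.
\end{itemize}

\subsection{Convergence analysis}
Our goal is the convergent representation
\[
 u_\eps(t)=u_0(t)+\sum_{n,\gamma}\eps^{n\kappa}\sE_\gamma(\eps)
 \big(v_{n\gamma}(t)+V_{n\gamma}(t/\eps)\big),
\]
in which each $\sE_\gamma(\eps)$ is a power of $\eps$ or a divided difference of
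two powers (Notation~\ref{not:E}). The precise statements are
Theorems~\ref{th:global} and~\ref{th:local}. Each of the four sections carries
out one step.

\smallskip
{\sc Step 1.} We expand $u_0$ at the vertex. This is the construction of
\cite[\S1]{CDDM17} in condensed form; the pairing of nearby exponents goes back
to \cite{BD,Da}.

{\sc Step 2.} We define $v_{n\gamma}$ and $V_{n\gamma}$ by the recursion of the
method of compound expansions, which is also a Schwarz alternating procedure
sorted by powers of $\eps^\kappa$. As in \cite{CDDM17,CDDM24}, separation of
variables transfers information between the two scales. The simplification comes
from measuring everything in the sup norm. The solution operators then have norm
at most one, and the scaled norms $m_n$ of the terms satisfy
$m_n\le2(m_0+\dots+m_{n-1})$. This inequality is what makes the series converge.

{\sc Step 3.} We convert pointwise bounds into Sobolev bounds, one dyadic
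annulus at a time. The tool is Nirenberg's method of translations, in the form
adapted to Lipschitz domains by Savar\'e \cite{Sa}. We prove the short special
case that we need.

{\sc Step 4.} We sum the series and check the boundary conditions. The two
identities used for this check are the outer and inner expansions.

\smallskip
Throughout, $X\lesssim Y$ means $X\le CM^{n+|\gamma|}Y$, where $C$ and $M\ge1$
do not depend on the indices $n,\gamma$ or on the variables $t,r$. (We take
$n=0$ if there is no index $n$.) The constant $M$ depends only on the data and
on an auxiliary radius $R$. The constant $C$ may also depend on the exponents
$\lambda,\tau,\beta_0,\beta_1$.

\section{Unperturbed problem near the vertex}

\subsection{Separation of variables}

\begin{lemma}\label{lem:sine}
\emph{(i)} Let $y$ be continuous on $\overline S\cap\{\rho\le r\}$, harmonic in
the interior, and zero on $\partial S$. Then $y=\sum_{k\ge1}\Pi_ky$ for
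$\rho<r$, where $\Pi_ky$ is a multiple of $\Im\zeta^{k\kappa}$ and
\[
 |\Pi_ky|\le2\|y\|_\infty(\rho/r)^{k\kappa}\quad\text{on }S .
\]
\emph{(ii)} Let $y$ have the same properties on $\overline S\cap\{\rho\ge r\}$
and tend to $0$ at infinity. Then $y=\sum_{k\ge1}\Pi_{-k}y$ for $\rho>r$, where
$\Pi_{-k}y$ is a multiple of $\Im\zeta^{-k\kappa}$ and
\[
 |\Pi_{-k}y|\le2\|y\|_\infty(r/\rho)^{k\kappa}\quad\text{on }S .
\]
\end{lemma}

\begin{proof}
The function $z\mapsto y(rz^{1/\kappa})$ is harmonic in the upper half of the
unit disc and vanishes on the diameter. Its odd extension is harmonic in the
disc, and the Fourier series of this extension reads
\[
 y=\sum_{k\ge1}a_k(\rho/r)^{k\kappa}\sin k\kappa\vartheta,\qquad
 a_k=\frac2\omega\int_0^\omega y(re^{i\vartheta})\sin k\kappa\vartheta\,d\vartheta .
\]
This gives (i). For (ii), replace $\rho$ by $r^2/\rho$.
\end{proof}

\subsection{Corner expansion}

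\begin{notation}\label{not:E}
Fix $0<\delta<\frac12\min\{1,\kappa\}$; this is $\delta_\omega/\omega$ in
\cite{CDDM17}. Call $\ell\in\N_*=\N\setminus\{0\}$ \emph{resonant} if
$|\ell-\ell'|\le\delta$ for some, necessarily unique, $\ell'\in\kappa\N_*$. Set
$Z_\ell(\zeta)=\zeta^\ell$ if $\ell$ is not resonant, and otherwise
\[
 Z_\ell(\zeta)=\int_0^1\zeta^{\ell'+s(\ell-\ell')}\log\zeta\,ds=
 \begin{cases}
 (\zeta^\ell-\zeta^{\ell'})/(\ell-\ell')&\text{if }\ell\ne\ell',\\
 \zeta^\ell\log\zeta&\text{if }\ell=\ell'.
 \end{cases}
\]
Let $\gA$ be the disjoint union of $\N^2\setminus\{(0,0)\}$ and $\kappa\N_*$,
with $|\gamma|=\gamma_1+\gamma_2$ on the first set and $|\gamma|=\gamma$ on the
second. Set $\sE_\gamma(\eps)=Z_\ell(\eps)$ if $\gamma=(\ell,0)$, and
$\sE_\gamma(\eps)=\eps^{|\gamma|}$ for all other $\gamma\in\gA$.
\end{notation}

Since $\kappa>\frac12>\delta$, the integral formula gives
\begin{equation}\label{eq:Ebound}
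 |\eps^{n\kappa}\sE_\gamma(\eps)|\le C|\eps|^{(n+|\gamma|)/2},
 \qquad 0<|\eps|\le1,
\end{equation}
also for complex $\eps$ with the principal branch. The number of pairs with
$n+|\gamma|\le L$ grows polynomially in $L$. Hence, in any Banach space, the
series $\sum\eps^{n\kappa}\sE_\gamma(\eps)X_{n\gamma}$ converges absolutely for
$|\eps|<M^{-2}$ as soon as $\|X_{n\gamma}\|\lesssim1$.

\begin{proposition}\label{pr:corner}
There are functions $\Phi_\gamma\in C(\overline S)\cap C^\infty(S)$,
$\gamma\in\gA$, that vanish on $\partial S$ and satisfy, for every $R>0$,
\begin{gather}
 |\Phi_\gamma|+\rho^2|\Delta\Phi_\gamma|\lesssim\rho^\lambda
 \qquad(\rho\le R,\ \ \lambda<\min\{\kappa,2\}),\label{eq:Phi}\\
 u_0(\eps T)=\sum_{\gamma\in\gA}\sE_\gamma(\eps)\Phi_\gamma(T)
 \qquad(T\in\overline S,\ |T|\le R,\ \ \eps>0\text{ small}).\label{eq:u0eps}
\end{gather}
\end{proposition}

\begin{proof}
Substituting $t_1=(\zeta+\bar\zeta)/2$ and $t_2=(\zeta-\bar\zeta)/2i$ in
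\eqref{eq:f} gives $f=\sum\tilde f_\alpha\zeta^{\alpha_1}\bar\zeta^{\alpha_2}$
with $\sum_{|\alpha|=m}|\tilde f_\alpha|\le C(m+1)M_f^m$. For $\ell\ge2$ let
\[
 F_\ell=\sum_{|\alpha|=\ell-2}\frac{\tilde f_\alpha}{4(\alpha_1+1)(\alpha_2+1)}
 \big(\zeta^{\alpha_1+1}\bar\zeta^{\alpha_2+1}-\Re\zeta^\ell\big).
\]
This real homogeneous polynomial vanishes for $\vartheta=0$, and its Laplacian
is the part of degree $\ell-2$ of $f$.

The harmonic function $\Im Z_\ell$ vanishes for $\vartheta=0$ and equals
$\sigma_\ell\rho^\ell$ for $\vartheta=\omega$. In the three cases of
Notation~\ref{not:E}, $\sigma_\ell$ is $\sin\ell\omega$,
$\sin(\ell\omega)/(\ell-\ell')$ and $\omega\cos\ell\omega$, respectively. As
$\ell'\omega\in\pi\N$ and $\delta\omega<\pi/2$, we always have
$|\sigma_\ell|\ge\min\{\sin\delta\omega,\,2\omega/\pi\}$. Therefore
\[
 w_\ell=F_\ell-b_\ell\Im Z_\ell,\qquad b_\ell=F_\ell(e^{i\omega})/\sigma_\ell,
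\]
vanishes on both sides of $S$, and $|b_\ell|\le C\ell M_f^\ell$. The exponents
occurring in $w_\ell$ are at least $\min\{\kappa,2\}$ and differ from $\ell$ by
less than $\frac12$. So, for every $R>0$ and $\lambda<\min\{\kappa,2\}$,
\begin{equation}\label{eq:w}
 |w_\ell|+\rho^2|\Delta w_\ell|\le C_{R,\lambda}\,\ell\,(M_fR)^\ell\rho^\lambda
 \qquad(\rho\le R).
\end{equation}

Fix $r<\min\{\rho_0,1/M_f\}$. By \eqref{eq:w}, the series $\sum w_\ell$
converges uniformly on $\overline S\cap\{\rho\le r\}$, and its Laplacian is $f$.
By (F2), Lemma~\ref{lem:sine}(i) applies to $u_0-\sum w_\ell$. Thus
\begin{equation}\label{eq:u0}
 u_0=\sum_{\ell\ge2}w_\ell+\sum_{k\ge1}c_k\Im\zeta^{k\kappa}
 \quad(\rho<r),\qquad |c_k|\le Cr^{-k\kappa}.
\end{equation}
For resonant $\ell$ we have
$Z_\ell(\eps\zeta)=\eps^\ell Z_\ell(\zeta)+Z_\ell(\eps)\zeta^{\ell'}$. Hence
\eqref{eq:Phi} and \eqref{eq:u0eps} hold with
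\[
 \Phi_{k\kappa}=c_k\Im\zeta^{k\kappa},\qquad \Phi_{(0,\ell)}=w_\ell,\qquad
 \Phi_{(\ell,0)}=-b_\ell\Im\zeta^{\ell'}\ \ (\ell\text{ resonant}),
\]
for $k\ge1$ and $\ell\ge2$, and with $\Phi_\gamma=0$ for all other $\gamma$.
\end{proof}

Formula \eqref{eq:u0} is the corner series of \cite[Theorem 1.2]{CDDM17}, with
its terms grouped by degree.

\section{Construction of the terms}

\subsection{The two limit problems}

\begin{lemma}\label{lem:H}
Let $G=A$ or $G=D$. Let $g$ be continuous on $\overline{\Gamma_G}$ and zero on
$\overline{\Gamma_G}\cap\partial S$. There is a unique function $\cH_Gg$,
continuous on $\overline G$ and harmonic in $G$, that equals $g$ on $\Gamma_G$,
vanishes on $\partial G\cap\partial S$, and tends to $0$ at infinity if $G=D$.
It satisfies
\begin{equation}\label{eq:max}
 \sup_G\rho^{-\lambda}|\cH_Gg|\le\frac1{\cos(\lambda\omega/2)}\,
 \sup_{\Gamma_G}\rho^{-\lambda}|g|,\qquad|\lambda|<\kappa .
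\end{equation}
\end{lemma}

\begin{proof}
Existence follows from (F1). For $D$, first make an inversion about a point
outside $\overline S$; the arc required at infinity is a ray outside
$\overline S$. The function $\rho^\lambda\cos\lambda(\vartheta-\omega/2)$ is
harmonic in $S$ and lies between $\rho^\lambda\cos(\lambda\omega/2)>0$ and
$\rho^\lambda$. Comparing $\pm\cH_Gg$ with a multiple of it, we get
\eqref{eq:max} from the maximum principle, and with it uniqueness.
\end{proof}

Lemma~\ref{lem:sine}(i) applies to $\cH_Ag$ with $r=\rho_0$, and
Lemma~\ref{lem:sine}(ii) applies to $\cH_Dg$ with $r=\rho_0'$.

\subsection{The recursion}
For each $\gamma\in\gA$, start from $\varphi_{0\gamma}=0$ and
$\Phi_{0\gamma}=\Phi_\gamma$, and define successively
\begin{align}
 v_{n\gamma}&=-\cH_A\varphi_{n\gamma},&
 V_{n\gamma}&=-\cH_D\Phi_{n\gamma}&&(n\ge0),\label{eq:rec1}\\
 \varphi_{n\gamma}&=\sum_{k=1}^n\Pi_{-k}V_{n-k,\gamma},&
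 \Phi_{n\gamma}&=\sum_{k=1}^n\Pi_kv_{n-k,\gamma}&&(n\ge1).\label{eq:rec2}
\end{align}
The functions \eqref{eq:rec2} are harmonic in all of $S$ and vanish on
$\partial S\setminus\{0\}$. By construction,
\begin{equation}\label{eq:bc}
 v_{n\gamma}+\varphi_{n\gamma}=0\ \text{ on }\partial A\setminus\{0\},\qquad
 V_{n\gamma}+\Phi_{n\gamma}=0\ \text{ on }\partial D .
\end{equation}

\begin{proposition}\label{pr:key}
With $\eta_0=\eps_0^\kappa$, we have
\[
 \max\{\|v_{n\gamma}\|_\infty,\|V_{n\gamma}\|_\infty\}
 \le(3/\eta_0)^n\sup_{\Gamma_D}|\Phi_\gamma|\lesssim1 .
\]
\end{proposition}

\begin{proof}
Let $m_n=\eta_0^n\max\{\|v_{n\gamma}\|_\infty,\|V_{n\gamma}\|_\infty\}$. Since
$\rho\ge\rho_0$ on $\Gamma_A$ and $\rho\le\rho_0'$ on $\Gamma_D$,
Lemma~\ref{lem:sine} gives
\[
 \sup_{\Gamma_A}|\Pi_{-k}V_{j\gamma}|\le2\eta_0^{-k}\|V_{j\gamma}\|_\infty,\qquad
 \sup_{\Gamma_D}|\Pi_kv_{j\gamma}|\le2\eta_0^{-k}\|v_{j\gamma}\|_\infty .
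\]
By \eqref{eq:max} with $\lambda=0$, we find
$m_0\le\sup_{\Gamma_D}|\Phi_\gamma|$ and $m_n\le2(m_0+\dots+m_{n-1})$ for
$n\ge1$. By induction, $m_0+\dots+m_n\le3^nm_0$.
\end{proof}

To describe the behavior at the vertex, set
\begin{equation}\label{eq:l0}
 \lambda_0=\kappa\ \text{ if }0\notin\partial P,\qquad
 \lambda_0=\min\{\kappa,2\}\ \text{ if }0\in\partial P .
\end{equation}

\begin{corollary}\label{co:point}
For every $R>0$,
\begin{align}
 |\varphi_{n\gamma}|&\lesssim1&&(\rho\ge1/R),\label{eq:p1}\\
 |\Phi_{n\gamma}|+\rho^2|\Delta\Phi_{n\gamma}|&\lesssim\rho^\lambda
 &&(\rho\le R,\ \ \lambda<\min\{\kappa,2\}),\label{eq:p2}\\
 |v_{n\gamma}|&\lesssim\rho^\lambda&&(\text{in }A,\ \ -\kappa<\lambda<\kappa),
 \label{eq:p3}\\
 |V_{n\gamma}|&\lesssim\rho^\lambda&&(\text{in }D,\ \ -\kappa<\lambda<\lambda_0).
 \label{eq:p4}
\end{align}
\end{corollary}

\begin{proof}
For $n\ge1$, insert Lemma~\ref{lem:sine} and Proposition~\ref{pr:key} into
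\eqref{eq:rec2}, and note that $(\rho/R)^{k\kappa}\le(\rho/R)^\lambda$ when
$\rho\le R$ and $\lambda\le\kappa$. This gives \eqref{eq:p1} and \eqref{eq:p2};
the case $n=0$ is \eqref{eq:Phi}. The last two bounds then follow from
\eqref{eq:max}, because $\rho$ is bounded above and below on $\Gamma_A$, and
also on $\Gamma_D$ if $0\notin\partial P$.
\end{proof}

\section{From pointwise bounds to Sobolev bounds}

In this section $0<\tau<\frac12$, and $G$ is one of the sets $S$, $A$, $D$. Let
$\Sigma_r=\{r/2<\rho<2r\}$. Fix $\chi\in C_0^\infty(\Sigma_1)$ such that
$\sum_{r\in2^\Z}\chi(t/r)=1$ for $t\ne0$. For a function $y$ on $G$, set
\[
 N_r^G(y)=\inf\big\{\|z\|_{H^{1+\tau}(\R^2)}:\
 z=\chi\,y(r\,\cdot)\ \text{on }r^{-1}G\big\}.
\]
Clearly $N_r^G(y)\le N_r^S(y)$ if $y$ is defined on all of $S$.

\subsection{Estimates on annuli}

\begin{lemma}\label{lem:reg}
Let $y\in H^1_{\rm loc}(G\cap\Sigma_r)$ be continuous on
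$\overline G\cap\Sigma_r$ and zero on $\partial G\cap\Sigma_r$, with
$y,\Delta y\in L^2(G\cap\Sigma_r)$. Then, with constants independent of $r>0$,
\[
 N_r^G(y)\le Cr^{-1}\big\||y|+\rho^2|\Delta y|\big\|_{L^2(G\cap\Sigma_r)}
 \le C'\sup_{G\cap\Sigma_r}\big(|y|+\rho^2|\Delta y|\big).
\]
\end{lemma}

\begin{proof}
Put $G_r=r^{-1}G$, $Y=y(r\,\cdot)$ and $N=\|Y\|+\|\Delta Y\|$, with norms in
$L^2(G_r\cap\Sigma_1)$. We extend $Y$ by zero and show that
$\|\chi Y\|_{H^{1+\tau}(\R^2)}\le CN$.

1) \emph{Energy.} Let $\psi\in C_0^\infty(\Sigma_1)$ and
$Y_s=(|Y|-s)_+\operatorname{sgn}Y$ with $s>0$. The function $\psi Y_s$ has
compact support in $G_r\cap\Sigma_1$, so
\[
 \int\psi^2|\nabla Y_s|^2=-\int\psi^2Y_s\,\Delta Y
 -2\int\psi Y_s\,\nabla\psi\cdot\nabla Y_s .
\]
Hence $\|\psi\nabla Y_s\|\le C_\psi N$. Letting $s\to0$, we obtain
$\psi Y\in H^1_0(G_r)$ and $\|\psi Y\|_{H^1}\le C_\psi N$.

2) \emph{Localization.} There is $a>0$, independent of $r$, with the following
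property. For each disc $B\subset\Sigma_1$ of radius $a$ there is an open
circular sector $\cC$, with vertex $0$ and with radius and aperture $a$, such
that
\begin{equation}\label{eq:cone}
 (B\cap G_r)+\cC\subset G_r .
\end{equation}
Indeed, for $r$ below any fixed bound, this follows by dilation from a finite
covering of a compact part of $\partial G$ by Lipschitz charts. For large $r$,
the set $G_r\cap\{\rho>\frac14\}$ is empty or coincides with
$S\cap\{\rho>\frac14\}$, and we use charts of $\partial S$.

We may take $a$ so small that finitely many such discs cover the support of
$\chi$. By a partition of unity independent of $r$, it suffices to estimate
$z=\psi Y$ with $\psi\in C_0^\infty(B)$. Let
$g=\psi\Delta Y+2\nabla\psi\cdot\nabla Y+Y\Delta\psi$ be its Laplacian in $G_r$.
Part 1), used also with a larger cutoff, gives $z\in H^1_0(B\cap G_r)$ and
$\|z\|_{H^1}+\|g\|_{L^2(G_r)}\le CN$.

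3) \emph{Translation.} For $h\in\cC$, the translate $z_h=z(\cdot-h)$ belongs to
$H^1_0(G_r)$ by \eqref{eq:cone}, and it has the same Dirichlet integral as $z$.
Therefore
\[
 \|\nabla(z-z_h)\|^2=2\int\nabla z\cdot\nabla(z-z_h)=-2\int_{G_r}g\,(z-z_h)
 \le2|h|\,\|g\|\,\|\nabla z\| .
\]
Every small $h\in\R^2$ is a difference $h_1-h_2$ with $h_j\in\cC$ and
$|h_j|\le C|h|$, and then
$\|\nabla(z-z_h)\|=\|\nabla(z_{h_2}-z_{h_1})\|$. With the trivial bound for the
remaining $h$, we get $\|\nabla(z-z_h)\|^2\le CN^2\min\{|h|,1\}$ for all $h$.
Since $0<\tau<\frac12$,
\[
 |\nabla z|_{H^\tau(\R^2)}^2
 =\int_{\R^2}\frac{\|\nabla(z-z_h)\|^2}{|h|^{2+2\tau}}\,dh\le CN^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
Let $y$ be a function on $G$ and let $\Omega\subset G$ be a bounded Lipschitz
domain. With $r$ running through $2^\Z$,
\begin{align}
 \|y\|_{K^{1+\tau}_{\beta_0\beta_1}(G)}
 &\le C\sum_{r\le1}r^{1+\beta_0}N_r^G(y)+C\sum_{r>1}r^{1+\beta_1}N_r^G(y),
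 \label{eq:sumK}\\
 \|y\|_{H^{1+\tau}(\Omega)}
 &\le C\sum_{\Sigma_r\cap\Omega\ne\emptyset}r^{-\tau}N_r^G(y).\label{eq:sumH}
\end{align}
\end{lemma}

\begin{proof}
Take $\tilde\chi\in C_0^\infty(\Sigma_1)$ equal to $1$ on the support of $\chi$,
and consider the map $z\mapsto(\tilde\chi z)(\cdot/r)$ on $H^m(\R^2)$, $m=1,2$.
Its norm into $K^m_{\beta_0\beta_1}(G)$ is at most $Cr^{1+\beta_0}$ for $r\le1$
and $Cr^{1+\beta_1}$ for $r>1$. For bounded $r$, its norm into $H^m(\R^2)$ is at
most $Cr^{1-m}$. By interpolation the same bounds hold for $m=1+\tau$. The map
sends every $z$ admitted in the definition of $N_r^G(y)$ to $\chi(\cdot/r)\,y$
on $G$. It remains to sum over $r$.
\end{proof}

\subsection{Application to the terms}

\begin{proposition}\label{pr:sob}
\emph{(i)} If $\beta_0>-1-\lambda_0$ and $\beta_1<-1+\kappa$, then
\[
 \|v_{n\gamma}\|_{K^{1+\tau}_{\beta_0}(A)}
 +\|V_{n\gamma}\|_{K^{1+\tau}_{\beta_0\beta_1}(D)}\lesssim1 .
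\]
\emph{(ii)} If $\Omega\subset A$ is a Lipschitz domain with
$0\notin\overline\Omega$, then
$\|v_{n\gamma}+\varphi_{n\gamma}\|_{H^{1+\tau}(\Omega)}\lesssim1$.

\noindent
\emph{(iii)} If $\Omega\subset D$ is a bounded Lipschitz domain, then
$\|V_{n\gamma}+\Phi_{n\gamma}\|_{H^{1+\tau}(\Omega)}\lesssim1$.
\end{proposition}

\begin{proof}
We drop the indices $n,\gamma$. By \eqref{eq:bc}, Lemma~\ref{lem:reg} applies to
$v+\varphi$ on $A$ and to $V+\Phi$ on $D$. It also applies to $\varphi$ and
$\Phi$ on $S$. Corollary~\ref{co:point} thus gives, for every $R>0$,
\begin{align*}
 N_r^A(v+\varphi)+N_r^S(\varphi)&\lesssim1&&(1/R\le r\le R),\\
 N_r^D(V+\Phi)+N_r^S(\Phi)&\lesssim r^\lambda
 &&(r\le R,\ \ -\kappa<\lambda<\min\{\kappa,2\}).
\end{align*}
Now (ii) and (iii) follow from \eqref{eq:sumH}. For (iii) we choose
$\lambda>\tau$, which is possible because $\min\{\kappa,2\}>\frac12$.

For (i), we claim that for all $r>0$
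\[
 N_r^A(v)\lesssim r^\lambda\quad(|\lambda|<\kappa),\qquad
 N_r^D(V)\lesssim r^\lambda\quad(-\kappa<\lambda<\lambda_0).
\]
If $\Sigma_r$ misses $\Gamma_A$, respectively $\Gamma_D$, then
Lemma~\ref{lem:reg} applies to $v$, respectively $V$, and we use \eqref{eq:p3}
or \eqref{eq:p4}. Otherwise we write $v=(v+\varphi)-\varphi$ or
$V=(V+\Phi)-\Phi$ and use the two bounds above. In this second case $r$ is
bounded above, and it is also bounded below unless we are dealing with $V$ and
$0\in\partial P$. This proves the claim. Finally, in \eqref{eq:sumK} take
$\lambda>-1-\beta_0$ for $r\le1$ and $\lambda<-1-\beta_1$ for $r>1$. Both sums
are then convergent geometric series.
\end{proof}

\section{The convergent expansion}

\subsection{Global, outer and inner expansions}

\begin{theorem}\label{th:global}
There is $\eps_1\in(0,\eps_0)$ such that, for $0<\eps<\eps_1$,
\begin{equation}\label{eq:main}
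 u_\eps(t)=u_0(t)+u(\eps)(t)+U(\eps)(t/\eps),\qquad t\in A_\eps,
\end{equation}
where $u_0$ has the convergent corner expansion \eqref{eq:u0} and
\begin{equation}\label{eq:series}
 \binom{u(\eps)}{U(\eps)}=\sum_{(n,\gamma)\in\N\times\gA}
 \eps^{n\pi/\omega}\sE_\gamma(\eps)\binom{v_{n\gamma}}{V_{n\gamma}} .
\end{equation}
Let $0<\tau<\frac12$, $\beta_0>-1-\lambda_0$ and $\beta_1<-1+\pi/\omega$, with
$\lambda_0$ given by \eqref{eq:l0}. In each of the spaces
\[
 K^{1+\tau}_{\beta_0}(A)\times K^{1+\tau}_{\beta_0\beta_1}(D)
 \quad\text{and}\quad L^\infty(A)\times L^\infty(D),
\]
the norm of $(v_{n\gamma},V_{n\gamma})$ is at most $CM^{n+|\gamma|}$, and the
series converges absolutely.
\end{theorem}

\begin{proof}
The bounds are Propositions~\ref{pr:key} and~\ref{pr:sob}(i). They imply
convergence by \eqref{eq:Ebound}, for an $\eps_1$ that does not depend on
$\tau,\beta_0,\beta_1$. It remains to prove \eqref{eq:main}.

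Fix $R>\max\{1/\rho_0,\rho_0'\}$ and write $\eta=\eps^\kappa$. For small $\eps$,
Lemma~\ref{lem:sine} and homogeneity give
\[
 V_{n\gamma}(t/\eps)=\sum_{k\ge1}\eta^k\,\Pi_{-k}V_{n\gamma}(t),\qquad
 v_{n\gamma}(\eps T)=\sum_{k\ge1}\eta^k\,\Pi_kv_{n\gamma}(T)
\]
for $t,T\in S$ with $|t|\ge1/R$ and $|T|\le R$. Insert this into
\eqref{eq:series}. By Lemma~\ref{lem:sine} and Proposition~\ref{pr:key}, the
resulting triple series converge absolutely for small $\eps$, so we may collect
the terms with the same $n+k$. With \eqref{eq:rec2} and \eqref{eq:u0eps} we
obtain
\begin{align}
 u(\eps)(t)+U(\eps)(t/\eps)
 &=\sum_{n,\gamma}\eta^n\sE_\gamma(\eps)\,(v_{n\gamma}+\varphi_{n\gamma})(t),
 \label{eq:out}\\
 u_0(\eps T)+u(\eps)(\eps T)+U(\eps)(T)
 &=\sum_{n,\gamma}\eta^n\sE_\gamma(\eps)\,(V_{n\gamma}+\Phi_{n\gamma})(T),
 \label{eq:in}
\end{align}
for $t\in\overline A\cap S$ with $|t|\ge1/R$ and for $T\in\overline D\cap S$
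with $|T|\le R$.

By \eqref{eq:bc}, the right hand side of \eqref{eq:main} therefore vanishes on
$\Gamma_A$ and on $\eps\Gamma_D$. On $\partial A_\eps\cap\partial S$ it vanishes
term by term. By (F2) and uniform convergence, the difference of the two sides
of \eqref{eq:main} is continuous on $\overline{A_\eps}$, harmonic in $A_\eps$
and zero on $\partial A_\eps$. Hence it is zero.
\end{proof}

\begin{theorem}\label{th:local}
\emph{(i) Outer expansion.} Let $\Omega\subset A$ be a Lipschitz domain with
$0\notin\overline\Omega$. For small $\eps>0$,
\[
 u_\eps(t)=u_0(t)+\sum_{(n,\gamma)\in\N_*\times\gA}
 \eps^{n\pi/\omega}\sE_\gamma(\eps)\,(v_{n\gamma}+\varphi_{n\gamma})(t),
 \qquad t\in\Omega .
\]
\emph{(ii) Inner expansion.} Let $\Omega\subset D$ be a bounded Lipschitz
domain. For small $\eps>0$,
\[
 u_\eps(\eps T)=\sum_{(n,\gamma)\in\N\times\gA}
 \eps^{n\pi/\omega}\sE_\gamma(\eps)\,(V_{n\gamma}+\Phi_{n\gamma})(T),
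 \qquad T\in\Omega .
\]
In both cases the coefficients have norm at most $CM^{n+|\gamma|}$ in
$L^\infty(\Omega)$ and in $H^{1+\tau}(\Omega)$ for every $\tau<\frac12$. The
series converge absolutely in these spaces for $|\eps|<\eps_1$, where
$\eps_1>0$ depends on $\Omega$ but not on $\tau$.
\end{theorem}

\begin{proof}
Choose $R$ so large that $\Omega\subset\{\rho>1/R\}$ in case (i) and
$\Omega\subset\sB(R)$ in case (ii). By \eqref{eq:main}, the two formulas are
\eqref{eq:out} and \eqref{eq:in}; note that $v_{0\gamma}=\varphi_{0\gamma}=0$.
The bounds are Corollary~\ref{co:point} and Proposition~\ref{pr:sob}(ii),(iii).
The case $\tau\le0$ follows by embedding.
\end{proof}

\begin{remark}
These statements contain Theorems 4.5--4.7 of \cite{CDDM17}, where $D$ is
written $P^\complement$. If $0\notin\partial P$, the ranges of exponents are the
same. If $0\in\partial P$, that paper requires
$\tau<\min\{\frac12,\frac2\kappa\}$ and $\beta_0>-1-\tau\kappa$. This is more
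restrictive, since then $\tau\kappa<\lambda_0$. The functions $u(\eps)$ and
$U(\eps)$ are also the same. In both constructions they are the parts of
$u_\eps-u_0$ with positive and with negative powers of $\rho$ in the region
$\eps\rho_0'<\rho<\rho_0$.
\end{remark}

\subsection{Analytic dependence}
An irrational $\kappa$ is a \emph{super-exponential Liouville number}
\cite{CDDM17} if for every $c>0$ there are integers $\ell$ and $k\ge1$ with
$|\kappa-\ell/k|<e^{-ck}$.

\begin{corollary}\label{co:an}
Let $X(\eps)$ be one of $(u(\eps),U(\eps))$, $u_\eps|_\Omega$ and
$u_\eps(\eps\,\cdot)|_\Omega$, with values in the corresponding space of
Theorem~\ref{th:global} or~\ref{th:local}. For small $\eps>0$ the following
hold, with functions $\cV,\cV_0,\cV_1$ that are real analytic near the origin.
\begin{enumerate}
\item[(i)] If $f$ vanishes near $0$, then $X(\eps)=\cV[\eps^\kappa]$.
\item[(ii)] If $\kappa$ is irrational and not a super-exponential Liouville
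number, then $X(\eps)=\cV[\eps,\eps^\kappa]$.
\item[(iii)] If $\kappa=p/q$ in lowest terms, then
$X(\eps)=\cV_0[\eps^{1/q}]+\eps^p\log\eps\;\cV_1[\eps^{p/q}]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The term $u_0$ of the outer expansion lies in $H^{1+\tau}(\Omega)$ by (F2),
Lemma~\ref{lem:reg} and \eqref{eq:sumH}. In case (i) all $w_\ell$ vanish, so only
the indices $\gamma\in\kappa\N_*$ occur.

In cases (ii) and (iii) there is $c>0$ such that $|\ell-\ell'|\ge e^{-c\ell}$
for all resonant $\ell$ with $\ell\ne\ell'$. In case (ii) this follows from the
definition, since $\ell'=k\kappa$ with $k\le3\ell$. In case (iii) we even have
$|\ell-\ell'|\ge1/q$. So each quotient
$(\eps^\ell-\eps^{\ell'})/(\ell-\ell')$ can be split into its two monomials
without losing the geometric bounds. This gives a convergent power series in
$\eps$ and $\eps^\kappa$. The only terms left over are those with
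$\eps^{n\kappa}\eps^\ell\log\eps$ and $\ell=\ell'$. They occur only in case
(iii), where $\ell\in p\N_*$ and $\eps^p=(\eps^\kappa)^q$.
\end{proof}

\begin{remark}
This recovers Corollaries 4.8--4.10 of \cite{CDDM17}, with one correction. In the
arXiv version, the factor of $\log\eps$ in Corollary 4.9 is written as an
analytic function of $\eps^p$, whereas powers of $\eps^{p/q}$ do occur. Take
$\omega=3\pi/2$ and $f=1$, and let $P$ be a disc whose closure lies in the open
first quadrant. Only $\gamma=(2,0)$ contributes logarithms, and $\Phi_\gamma$ is
a positive multiple of $t_1t_2$. Then $V_{0\gamma}<0$, hence
$\Pi_{-1}V_{0\gamma}<0$, hence $v_{1\gamma}>0$. So $u(\eps)$ contains a nonzero
term in $\eps^{8/3}\log\eps$, although $p=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} M.~Brahimi and M.~Dauge,
\emph{Analyticit\'e et probl\`emes aux limites dans un polygone},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982).

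\bibitem{CDDM17} M.~Costabel, M.~Dalla Riva, M.~Dauge and P.~Musolino,
\emph{Converging expansions for Lipschitz self-similar perforations of a plane
sector}, Integral Equations Operator Theory \textbf{88} (2017), 401--449.
Statement numbers refer to arXiv:1703.01124.

\bibitem{CDDM24} M.~Costabel, M.~Dalla Riva, M.~Dauge and P.~Musolino,
\emph{Dirichlet problem on perturbed conical domains via converging generalized
power series}, arXiv:2408.02387.

\bibitem{Da} M.~Dauge,
\emph{Second membre analytique pour un probl\`eme aux limites elliptique d'ordre
$2m$ sur un polygone}, Comm. Partial Differential Equations \textbf{9} (1984).

\bibitem{DTV} M.~Dauge, S.~Tordeux and G.~Vial,
\emph{Selfsimilar perturbation near a corner: matching versus multiscale
expansions for a model problem}, in: Around the Research of Vladimir Maz'ya II,
Springer, New York, 2010.

\bibitem{FA} F.~Feppon and H.~Ammari,
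\emph{High order topological asymptotics: reconciling layer potentials and
compound asymptotic expansions}, Multiscale Model. Simul. \textbf{20} (2022);
hal-03440755.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{Il} A.~M.~Il'in,
\emph{Matching of Asymptotic Expansions of Solutions of Boundary Value
Problems}, Amer. Math. Soc., Providence, 1992.

\bibitem{La} M.~Lanza de Cristoforis,
\emph{Asymptotic behavior of the solutions of the Dirichlet problem for the
Laplace operator in a domain with a small hole. A functional analytic approach},
Analysis (Munich) \textbf{28} (2008), 63--93.

\bibitem{MNP} V.~Maz'ya, S.~Nazarov and B.~Plamenevskij,
\emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly
Perturbed Domains, Vol.~I}, Birkh\"auser, Basel, 2000.

\bibitem{Sa} G.~Savar\'e,
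\emph{Regularity results for elliptic equations in Lipschitz domains},
J. Funct. Anal. \textbf{152} (1998), 176--201.

\end{thebibliography}

\end{document}
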